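# The Rankin–Selberg convolution of Ikeda lifts by interpolation on two conics

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the Katsurada–Kim formula for the Rankin–Selberg convolution of two Duke–Imamoglu–Ikeda lifts, in every even degree and with explicit constants. A degree estimate shows that the numerator of each local factor is a polynomial of degree at most three in the two Hecke eigenvalues. Its values on two conics can be read off directly, and they determine it.

## 1. Introduction

### Notation

Let $n=2m\ge2$. For a prime $p$, let $\nu$ be the valuation of $\mathbb Q_p$, and let $\psi$ be the character of $\mathbb Q_p$ equal to $e^{2\pi ix}$ on $\mathbb Z[1/p]$.

Represent each square class of $\mathbb Q_p^\times$ by the discriminant $d$ of the maximal order of the corresponding quadratic algebra, with $d=1$ for the trivial class. Call this set of representatives $\mathcal D_p$. Their valuations are $0,0,1,1$ for odd $p$, and $0,0,2,2,3,3,3,3$ for $p=2$. Put $\xi_d=1,-1,0$ according as the algebra is split, inert or ramified, and put $a_d=\xi_dp^{-1/2}$.

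Let $\mathcal L$ be the lattice of half-integral symmetric $n\times n$ matrices over $\mathbb Z_p$, with Haar measure $dT$ of total mass 1. For nonsingular $T\in\mathcal L$ we have
$$D_T:=(-1)^m\det 2T\in d\,p^{2e(T)}\mathbb Z_p^{\times2},\qquad d\in\mathcal D_p,\quad e(T)\in\mathbb Z_{\ge0}.$$
Let $\mathcal L(d)$ be the set of $T$ with a given $d$.

For $M\in\mathrm{Sym}_n(\mathbb Q_p)$ put $p^{\ell(M)}=[M\mathbb Z_p^n+\mathbb Z_p^n:\mathbb Z_p^n]$. The Siegel series of $T\in\mathcal L$ is
$$b(T,X)=\sum_{M\in \mathrm{Sym}_n(\mathbb Q_p)/\mathrm{Sym}_n(\mathbb Z_p)}\psi(\operatorname{tr}TM)\,\dot X^{\ell(M)},\qquad \dot X=p^{-(n+1)/2}X. \tag{1}$$
By Kitaoka [Ki1] and Katsurada [Ka], for $T\in\mathcal L(d)$,
$$b(T,X)=\frac{\beta(X)}{1-a_dX}\,X^{e(T)}\widetilde F_p(T,X),\qquad \beta(X)=(1-\dot X)\prod_{i=1}^m(1-p^{1-2i}X^2), \tag{2}$$
where $\widetilde F_p(T,X)$ is a real polynomial in $X+X^{-1}$. This fact is already needed to define the lift. It is the only fact about Siegel series that we quote.

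Let $k_1,k_2$ be positive even integers. For $j=1,2$, let $h_j\in S^+_{k_j-m+1/2}(\Gamma_0(4))$ be a Hecke eigenform with Fourier coefficients $c_j(\cdot)$. Let $f_j\in S_{2k_j-n}(SL_2(\mathbb Z))$ be the corresponding primitive form, with normalized Satake parameters $\alpha_{j,p}^{\pm1}$.

For a positive definite half-integral $T$ over $\mathbb Z$, write $D_T=d\mathfrak f^2$ with $d$ a fundamental discriminant (we allow $d=1$). The lift $I_n(h_j)$ of [I1] has Fourier coefficients
$$A_j(T)=c_j(|d|)\,\mathfrak f^{\,k_j-(n+1)/2}\prod_p\widetilde F_p(T,\alpha_{j,p}).$$
The Rankin–Selberg convolution of the two lifts is
$$R(s)=\sum_{T>0\bmod SL_n(\mathbb Z)}\frac{A_1(T)\overline{A_2(T)}}{\#SO(T,\mathbb Z)\,(\det T)^s}.$$

Let $S_1,S_2,S_3$ be the elementary symmetric polynomials in $x,y,z$, and put
$$\begin{aligned}
\Lambda_0(\tau)&=(1-\tau^2)(1+S_1\tau+\tau^2),\\
\Lambda_1(\tau)&=-(S_2+2)\tau-(S_1+S_3)\tau^2+(S_1^2-S_2-2)\tau^3+S_1\tau^4,\\
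\Lambda(a;x,y,z;\tau)&=(1-a^3\tau)\Lambda_0(\tau)+a\Lambda_1(\tau)+a^2\tau^5\Lambda_1(1/\tau).
\end{aligned}$$
For $a=\xi p^{-1/2}$ this is the polynomial $L_p(\xi;x,y,z,\tau)$ of [KK, (3.1)], sorted by powers of $a$.

Put $w=s-(k_1+k_2)/2$ and
$$L(s)=L(s,f_1\otimes f_2)=\prod_p\prod_{\pm,\pm}\bigl(1-\alpha_{1,p}^{\pm1}\alpha_{2,p}^{\pm1}p^{k_1+k_2-n-1-s}\bigr)^{-1}.$$
Finally, let
$$\begin{aligned}D(s)={}&L(2s)L(2s-n+1)\sum_{d}\frac{c_1(|d|)\overline{c_2(|d|)}\,L(1-m,\chi_d)}{|d|^s}\\
&\times\prod_p\Lambda\Bigl(\chi_d(p)p^{-\frac12};\ \alpha_{1,p}+\alpha_{1,p}^{-1},\ \alpha_{2,p}+\alpha_{2,p}^{-1},\ p^{\frac{n-1}2}+p^{\frac{1-n}2};\ p^{-2w-\frac{n+3}2}\Bigr),\end{aligned}$$
where $d$ runs over the fundamental discriminants with $(-1)^md>0$. This is the series $D(s,h_1,h_2,E_{m+1/2})$ of [KK], where $E_{m+1/2}$ is the Cohen Eisenstein series. The factor in front is their triple product $L$-function, whose argument $2s$ is misprinted as $s$ in [KK, (3.2)].

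### The theorem

**Theorem** (Katsurada–Kim [KK, Theorem 4.1]). *For $\operatorname{Re}s\gg0$,*
$$\begin{aligned}R(s)=\frac{2^{ns}}{\zeta(2w+n+1)}\Biggl(&\lambda_nD(s)\prod_{i=1}^{m-1}\frac{L(2s-2i)}{\zeta(4w+2n+2-2i)}\\
&+\mu_nc_1(1)\overline{c_2(1)}\,\zeta(2w+m+1)\prod_{i=1}^{m}\frac{L(2s-2i+1)}{\zeta(4w+2n+2-2i)}\Biggr),\end{aligned}$$
*where $\lambda_n,\mu_n$ are nonzero rational numbers depending only on $n$.*

We obtain the values
$$\lambda_n=2^{-m}\prod_{i=1}^{m-1}\zeta(1-2i),\qquad \mu_n=(-1)^{m/2}\zeta(1-m)\lambda_n\quad(m\text{ even}).$$
For odd $m$ we have $c_j(1)=0$, so $\mu_n$ is immaterial.

### Earlier work and what is new

The only previous proof I know is that of [KK]. It expands one Siegel series over overlattices and applies Andrianov's identity. It then splits the result by Jordan decomposition, separately for $p=2$, into auxiliary series of even and odd rank. These are evaluated using inversion formulas and explicit Koecher–Maass series from [KK1, KK2], together with a $q$-binomial identity. An interpolation and a Mathematica computation finish the argument. The related papers [Ha] and [Hi] treat half-integral weight and Hermitian analogues.

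What is new here is the evaluation of the local factor. We insert the definition (1) for both Siegel series and integrate term by term. The terms are never evaluated: we only bound their degrees and compare their residues at two poles. This needs no Jordan decomposition, Andrianov identity, Koecher–Maass series, $q$-series identity or computer algebra. The prime 2 requires one parity remark.

Besides (2), the proof of the Theorem quotes only Tate's one-variable Fourier transform, the basic properties of the Weil index, and the classical existence theorem and mass formula for genera.

Several ideas are borrowed.

- The reduction to local factors in §5 is the method of Ibukiyama–Saito [IS], as in [KK].
- The last step of [KK] also uses the symmetry $Y\mapsto Y^{-1}$ and values on the first of our two conics.
- Lemmas 2 and 3 are versions of known results on the zeta integral of symmetric matrices [PR, Sw, I2]. We prove them in full.
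- Step 1 of §4 is a formal analogue of the convexity argument for multiple Dirichlet series, as in [DGH].

## 2. The polynomial $\Lambda$

**Lemma 1.** *If $x=X+X^{-1}$, $y=Y+Y^{-1}$, $z=Z+Z^{-1}$ and $\tau=XYZ$, then*
$$\Lambda_0=(1-\tau^2)(1+XY)(1+YZ)(1+ZX),\qquad \Lambda=(1-aX)(1-aY)(1-aZ)\Lambda_0.$$

*Proof.* Put $A=X+Y+Z$ and $B=X^{-1}+Y^{-1}+Z^{-1}$. Then
$$S_1=A+B,\qquad S_2=AB+\tau B+A/\tau-3,\qquad \tau S_3=(1-\tau B)^2+(A-\tau)^2.$$
The first relation gives the formula for $\Lambda_0$. Substituting all three gives
$$\Lambda_1(\tau)=-A-A(A+B)\tau+A(A+B)\tau^3+A\tau^4=-A\Lambda_0(\tau).$$
Now invert $X,Y,Z$ and use $\Lambda_0(1/\tau)=-\tau^{-4}\Lambda_0(\tau)$. This gives $\tau^5\Lambda_1(1/\tau)=\tau B\Lambda_0(\tau)$. Hence $\Lambda=(1-aA+a^2\tau B-a^3\tau)\Lambda_0$, as claimed. ∎

## 3. A degree estimate

In §§3–4 the prime $p$ is fixed and $|\cdot|=|\cdot|_p$. We write $t=p^{-s}$. The degree of a rational function of $t$ is its order of growth as $t\to\infty$. The sign $\doteq$ means equality up to a nonzero factor independent of the complex variable.

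Fourier transforms use the kernel $\psi(\operatorname{tr}TM)$ and are taken in the sense of distributions. Test functions are locally constant and compactly supported. We use two classical facts.

**Tate [T].** Let $(\ ,\ )$ be the Hilbert symbol. For $\operatorname{Re}\sigma>0$, the transform of $c\mapsto(c,d)|c|^{\sigma-1}$ at $r\ne0$ is $\doteq g_d(\sigma)|r|^{-\sigma}$, where
$$g_d(\sigma)=|d|^{-\sigma}\,\frac{1-\xi_dp^{\sigma-1}}{1-\xi_dp^{-\sigma}}.$$
For $d=1$ and $0<\operatorname{Re}\sigma<1$, the transform is the locally integrable function $g_1(\sigma)|r|^{-\sigma}$ on all of $\mathbb Q_p$.

**Weil [W].** For a nondegenerate quadratic form $Q$, the transform of $\psi(Q[b])$ is
$$\gamma(Q)\,|\det2Q|^{-1/2}\,\psi(-Q^{-1}[\rho]/4).$$
The index $\gamma$ is a unitary character of the Witt group. On forms of given dimension and discriminant, it is a constant multiple of the Hasse invariant. If $\dim Q$ is even and $d_Q\in\mathcal D_p$ represents $(-1)^{\dim Q/2}\det Q$, then $\gamma(cQ)=(c,d_Q)\gamma(Q)$.

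In Lemmas 2 and 3, $n\ge0$ may have either parity. For a nondegenerate form $Q$ and $\operatorname{Re}s>0$, put
$$\phi_n(T)=\phi_n^{Q,s}(T)=\gamma(Q\otimes T)\,|\det 2T|^s\qquad(T\in\mathrm{Sym}_n(\mathbb Q_p)),$$
with $\phi_0=1$. Its transform $\hat\phi_n$ is $GL_n(\mathbb Z_p)$-invariant. Nonsingular orbits are open, so $\hat\phi_n$ is a locally constant function on the nonsingular matrices.

If $\dim Q$ is even, put $G_Q(\sigma)=|2|^\sigma g_{d_Q}(\sigma)$ and $\xi_Q=\xi_{d_Q}$. If $\dim Q$ is odd, put $G_Q=1$ and $\xi_Q=0$.

**Lemma 2.** *For nonsingular $M$,*
$$\hat\phi_n(M)\doteq|\det M|^{-s}\,\frac{G_Q(s+1)}{G_{Q\perp M}(s+1+\frac n2)}\prod_{\substack{1\le j\le n\\ j\equiv\dim Q\ (2)}}g_1(2s+j+1).$$

*Proof.* Write
$$T=\begin{pmatrix}T'&b/2\\{}^tb/2&c\end{pmatrix},\qquad M=\begin{pmatrix}M'&\rho\\{}^t\rho&r\end{pmatrix}.$$
Completing the square gives $\phi_n(T)=\phi_{n-1}(T')\,\phi_1(c-T'^{-1}[b]/4)$. On the set $r\neq0$, the transform in $c$ is therefore
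$$\phi_{n-1}(T')\,\hat\phi_1(r)\,\psi(rT'^{-1}[b]/4).$$
By Weil's formula, the transform in $b$ replaces the last factor by
$$\gamma(rT')\,|r|^{-(n-1)/2}\,|\det2T'|^{1/2}\,\psi(-T'[\rho]/r).$$
Transforming in $T'$ now gives an identity of distributions on the set $r\ne0$:
$$\hat\phi_n^{Q,s}(M)=|r|^{-(n-1)/2}\,\hat\phi_1^{Q,s}(r)\;\hat\phi_{n-1}^{\,Q\perp\langle r\rangle,\,s+1/2}(M''),\qquad M''=M'-\rho\,{}^t\rho/r. \tag{3}$$
Every nonzero matrix has a $GL_n(\mathbb Z_p)$-translate with nonzero corner entry, and the claimed formula telescopes under (3). So it suffices to treat $n=1$. For even $\dim Q$, that case is Tate's formula.

Let $\dim Q$ be odd. Choose $\kappa$ so that $Q\perp\langle-\kappa\rangle$ has trivial discriminant. Then $\gamma(cQ)/\gamma(\langle c\kappa\rangle)$ is independent of $c$. Put $\sigma=s+\frac32$. Since $\hat\phi_1(r)$ is holomorphic for $\operatorname{Re}s>-1$, we may assume $\frac12<\operatorname{Re}\sigma<1$.

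By Weil's formula and Parseval's identity, the integrals $\int_{|b|\le p^N}\psi(c\kappa b^2)\,db$ are bounded by $|2c\kappa|^{-1/2}$ and tend to $\gamma(\langle c\kappa\rangle)|2c\kappa|^{-1/2}$. Dominated convergence and Tate's formula give
$$\hat\phi_1(r)\doteq|2|^sg_1(\sigma)\int_{\mathbb Q_p}|\kappa b^2+r|^{-\sigma}\,db.$$

Let $d=d_{Q\perp\langle r\rangle}$, which is the class of $-\kappa r$. An affine substitution turns $\kappa b^2+r$ into $-(4r/d)\,q(b)$, where $q$ is monic of discriminant $d$ and $\mathbb Z_p[b]/(q)$ is the maximal order.

In $\int|q|^{-\sigma}$, the region $|b|>1$ contributes $(1-p^{-1})/(p^{2\sigma-1}-1)$. For $\xi_d=-1,0,1$ respectively, the region $\mathbb Z_p$ contributes
$$1,\qquad 1-p^{-1}+p^{\sigma-1},\qquad 1-2p^{-1}+\frac{2(1-p^{-1})}{p^{1-\sigma}-1}.$$
In all three cases the sum is
$$\frac{(1-p^{-\sigma})(1+p^{\sigma-1})}{1-p^{1-2\sigma}}\cdot\frac{1-\xi_dp^{-\sigma}}{1-\xi_dp^{\sigma-1}}=\frac{g_1(2\sigma-1)}{g_1(\sigma)}\cdot\frac{|d|^{-\sigma}}{g_d(\sigma)}.$$
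Thus $\hat\phi_1(r)\doteq|2r|^{-s}g_1(2s+2)/g_d(s+\frac32)$, as required. ∎

Put
$$\Delta_n^Q=(1-\xi_Qp^{-1}t)\prod_{\substack{1\le j\le n\\ j\equiv\dim Q\ (2)}}(1-p^{-j-1}t^2).$$

**Lemma 3.** *Let $\Phi,\Psi$ be test functions.*

*(a) $\Delta_n^Q\langle\phi_n,\Phi\rangle\in\mathbb C[t^{\pm1}]$. If $n\geq 1$ and $\Phi(0)=0$, then already $\Delta_{n-1}^Q\langle\phi_n,\Phi\rangle\in\mathbb C[t^{\pm1}]$.*

*(b) $\deg\langle\hat\phi_n,\Psi\rangle\le\max\{\deg\hat\phi_n(M): M\in\operatorname{supp}\Psi,\ \det M\ne0\}$.*

*Proof.* We use induction on $n$, the case $n=0$ being trivial. A test function vanishing at $0$ can be cut into finitely many pieces, each having a $GL_n(\mathbb Z_p)$-translate supported where the corner entry is nonzero.

(a) On $c\ne0$ we have $\phi_n(T)=\phi_1(c)\phi_{n-1}(T'')$ with $T''=T'-b\,{}^tb/4c$. Integrating in the coordinates $(c,b,T'')$ and using induction proves the second assertion.

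It remains to prove the first assertion for a single $\Phi$ with $\Phi(0)\ne0$. Choose a nonsingular $M$ such that $Q\perp M$ has odd dimension or ramified discriminant. Then $G_{Q\perp M}$ is a monomial. Let $\Phi$ be the transform of the characteristic function of the $GL_n(\mathbb Z_p)$-orbit of $M$. Then $\Phi(0)\neq0$ and $\langle\phi_n,\Phi\rangle\doteq\hat\phi_n(M)$. By Lemma 2, $\Delta_n^Q$ clears the denominator of this function.

(b) For the characteristic function of a small box in the coordinates $(r,\rho,M'')$, with $r\neq0$, the claim follows from (3) and induction. Hence it holds whenever $\Psi(0)=0$.

It remains to treat $\Psi=1_B$ for a ball $B$ around $0$. Since $\phi_n(p^{-2}T)=t^{-2n}\phi_n(T)$, we have
$$(1-t^{-2n})\langle\hat\phi_n,1_B\rangle=\langle\hat\phi_n,1_{B\setminus p^2B}\rangle.$$
The factor $1-t^{-2n}$ has degree $0$, so the previous case applies. ∎

From now on $n=2m$ again. For $\omega\in\mathcal D_p\cup\{*\}$, define a measure $d_\omega T$ and a polynomial $\Delta_\omega$ by
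$$\begin{aligned}
d_dT&=|d|^{-1}1_{\mathcal L(d)}\,dT,&\Delta_d(v)&=\Delta(v):=(1-p^{-2}v)\prod_{i=1}^m(1-p^{-2i-1}v),\\
d_*T&=\gamma(T)1_{\mathcal L(1)}\,dT,&\Delta_*(v)&=\prod_{i=1}^m(1-p^{-2i}v).
\end{aligned}$$
Put $\delta_*=0$. Put $\delta_d=1$ if $\nu(d)$ is odd, and $\delta_d=3$ otherwise.

**Proposition 4.** *Let $N_\omega(M;v)=\Delta_\omega(v)\int\psi(\operatorname{tr}TM)\,v^{e(T)}\,d_\omega T$.*

*(i) $N_\omega(M;v)$ is a polynomial in $v$ of degree at most $(\ell(M)+\delta_\omega)/2$.*

*(ii) $N_d(M;p^{n+1})$ does not depend on $M$.*

*(iii) $N_d(M;p^2)$ does not depend on $d$.*

*Proof.* The function $\Phi_M(T)=1_{\mathcal L}(T)\psi(\operatorname{tr}TM)$ is the transform of the characteristic function of $M+\mathrm{Sym}_n(\mathbb Z_p)$. We have $\gamma(cT)=(c,D_T)\gamma(T)$ and $\gamma(\langle1,-c\rangle\otimes T)=(c,D_T)$. Averaging over $c\in\mathcal D_p$ therefore gives
$$\begin{aligned}
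(t/p)^{\nu(d)}N_d(M;t^2)&=\operatorname{avg}_c\ (c,d)\,\Delta(t^2)\,\langle\phi_n^{\langle1,-c\rangle,s},\Phi_M\rangle,\\
N_*(M;t^2)&=\operatorname{avg}_c\ \Delta_*(t^2)\,\langle\phi_n^{\langle c\rangle,s},\Phi_M\rangle.
\end{aligned}$$
By Lemma 3(a), the power series $N_\omega$ are polynomials.

Let $Q=\langle1,-c\rangle$. The function $\Phi_M-\Phi_0$ vanishes at $0$, and the polynomial $\Delta(t^2)/\Delta^Q_{n-1}$ vanishes at $t^2=p^{n+1}$. This proves (ii). The polynomial $\Delta(t^2)/\Delta_n^Q=(1-p^{-2}t^2)/(1-\xi_cp^{-1}t)$ vanishes at $t=p$ unless $c=1$. This proves (iii).

For (i), let $M_1\in M+\mathrm{Sym}_n(\mathbb Z_p)$ be nonsingular. Its elementary divisors show that $l:=-\nu(\det M_1)\le\ell(M)$. By Lemma 2,
$$\deg\hat\phi_n(M_1)=l-n+\epsilon,$$
where $\epsilon=0$ for odd $\dim Q$, and otherwise
$$\epsilon=\max\bigl(1,\nu(d_{Q\perp M_1})\bigr)-\max\bigl(1,\nu(d_Q)\bigr).$$
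Lemma 3(b) now gives $2\deg_v N_*\le\ell(M)$. It also gives, for some $Q$ and $M_1$,
$$2\deg_v N_d\le l+2+\epsilon-\nu(d).$$
If $\nu(d)$ is odd, then $\epsilon\le\nu(d)-1$ and (i) follows. If $\nu(d)$ is even, (i) follows unless $\epsilon=2$. In that case $p=2$, $\nu(d_Q)=0$ and $\nu(d_{Q\perp M_1})=3$, so $l$ is odd. The right side is then odd and may be lowered by 1. ∎

## 4. The local factor

Put $x=X+X^{-1}$ and $y=Y+Y^{-1}$. In $\mathbb C[x,y][[u]]$, define
$$H_\omega=\int\widetilde F_p(T,X)\widetilde F_p(T,Y)\,u^{e(T)}\,d_\omega T,\qquad P_\omega=H_\omega\prod_{\pm,\pm}\Delta_\omega(uX^{\pm1}Y^{\pm1}).$$
Put $Z=p^{(n-1)/2}$, $z=Z+Z^{-1}$, $\tau=p^{-(n+3)/2}u$, and
$$E=(1-p^{-n-1}u)\prod_{i=1}^{m-1}(1-p^{-n-2-2i}u^2).$$

**Proposition 5.** *With $C=\frac12(1-p^{-n})\prod_{i=1}^m(1-p^{1-2i})$, we have*
$$P_d=\frac{CE}{1-\xi_dp^{-m}}\,\Lambda(a_d;x,y,z;\tau),\qquad P_*=\frac{CE}{1-p^{-m}}\,(1+p^{-m-1}u).$$

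*Proof.* Write $a=a_d$ when $\omega=d$, and $a=p^{-1/2}$ when $\omega=*$.

**Step 1: $P_\omega$ lies in $\mathbb C[[u]][x,y]$ and has total degree at most $\delta_\omega$ in $x,y$.**

Substitute $u=vXY$ and use (1) and (2). In $\mathbb C[[X,Y,v]]$ we get
$$\begin{aligned}P_\omega={}&\frac{(1-aX)(1-aY)}{\beta(X)\beta(Y)}\,\Delta_\omega(vX^2)\,\Delta_\omega(vY^2)\,\Delta_\omega(vX^2Y^2)\\
&\times\sum_{M_1,M_2}\dot X^{\ell(M_1)}\dot Y^{\ell(M_2)}N_\omega(M_1+M_2;v).\end{aligned} \tag{4}$$
We have $\ell(M_1+M_2)\le\ell(M_1)+\ell(M_2)$. So by Proposition 4(i), every monomial $X^iY^jv^e$ on the right satisfies $i+j-2e\ge-\delta_\omega$.

Equivalently, every monomial $X^iY^ju^e$ of $P_\omega$ satisfies $i+j\ge-\delta_\omega$. But $P_\omega$ is invariant under $X\mapsto X^{-1}$ and under $Y\mapsto Y^{-1}$. Hence $|i|+|j|\le\delta_\omega$, which is the claim.

**Step 2: interpolation.**

Work over $K=\mathbb C((u))$. For $\eta\in K^\times$ with $\eta^2\ne1$, the condition $XY=\eta$ parametrizes the irreducible conic
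$$x^2+y^2-(\eta+\eta^{-1})xy+(\eta-\eta^{-1})^2=0.$$
Let $\mathcal C_+$ be the conic $XYZ=\tau$, and let $\mathcal C_-$ be the conic $XYZ^{-1}=\tau$. They are distinct. A polynomial of degree at most 1 vanishing on one of them is zero. So is a polynomial of degree at most 3 vanishing on both.

Restricting to $\mathcal C_+$ or $\mathcal C_-$ means setting $v=p^{n+1}$ or $v=p^2$ in (4). This is legitimate, because (4) lies in $\mathbb C[v][[X,Y]]$ by Step 1. It loses no information, because for a constant $v\neq0$ the substitution $u=vXY$ embeds $K[X^{\pm1}]$ in $\mathbb C[[X,Y]][(XY)^{-1}]$.

Put $C_d=N_d(0;p^{n+1})$. By Proposition 4(ii), the double sum in (4) factors on $\mathcal C_+$. There we obtain
$$P_d=C_d(1-aX)(1-aY)\,\theta(X)\theta(Y)\,\Delta(p^{n+1}X^2Y^2),\qquad \theta(X)=\frac{\Delta(p^{n+1}X^2)\,b(0,X)}{\beta(X)}. \tag{5}$$

Fix $d_1\in\mathcal D_p$ of odd valuation and define $C=C_{d_1}$. Its value is found in Step 3. By Proposition 4(i), $N_{d_1}(0;v)$ is constant. So $|d_1|C$ is the volume of the open set $\{T\in\mathcal L(d_1):e(T)=0\}$. This set contains the sum of the norm form of discriminant $d_1$ and $m-1$ hyperbolic planes. Hence $C>0$.

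For $d=d_1$, Step 1 shows that the exponents of $X$ and $Y$ in each monomial of (5) differ by at most 1. Setting $Y=0$ shows that $\theta$ is linear. There are $p^n-1$ symmetric matrices of rank one over $\mathbb F_p$, so $b(0,X)=1+(p^n-1)\dot X+\cdots$. Therefore
$$\theta(X)=1+p^n\dot X=1+ZX.$$

On $\mathcal C_+$ we also have $\Delta(p^{n+1}X^2Y^2)=\Delta(p^{-n-1}u^2)=(1-\tau^2)(1+XY)E$. By Lemma 1, (5) becomes
$$P_d=C_d\,E\,(1-aX)(1-aY)\Lambda_0\quad\text{on }\mathcal C_+. \tag{6}$$

For $d=d_1$ we have $a=0$, and both $P_{d_1}$ and $\Lambda_0$ have degree at most 1 in $x,y$. So $P_{d_1}=CE\Lambda_0$ identically. Now Proposition 4(iii) and (4) give, for every $d$,
$$P_d=(1-aX)(1-aY)P_{d_1}=C\,E\,(1-aX)(1-aY)\Lambda_0\quad\text{on }\mathcal C_-. \tag{7}$$

The parameters $(X,Y)=(Z^{-1},\tau)$ on $\mathcal C_+$ and $(X,Y)=(Z,\tau)$ on $\mathcal C_-$ give the same point $(x,y)$. At this point $\Lambda_0\ne0$ by Lemma 1. Comparing (6) and (7) there gives
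$$C_d=C\,\frac{1-aZ}{1-aZ^{-1}}. \tag{8}$$

Apply Lemma 1 with $Z$ and with $Z^{-1}$. Together with (6)–(8), it shows that $P_d-CE\Lambda/(1-aZ^{-1})$ vanishes on both conics. This polynomial has degree at most 3 in $x,y$, so it is zero. Since $aZ^{-1}=\xi_dp^{-m}$, this is the formula for $P_d$.

**Step 3: the constant.**

The polynomial $N_d(0;v)$ has degree at most 1. It equals $C$ at $v=p^2$ and $C_d$ at $v=p^{n+1}$. By (8),
$$N_d(0;v)=C\,\frac{1-\xi_dp^{-m-2}v}{1-\xi_dp^{-m}}.$$
For every $p$, the sum of $|d|$ over the ramified $d\in\mathcal D_p$ is $2/p$. Since $\mathcal L$ has volume 1,
$$\Delta(1)=\sum_d|d|\,N_d(0;1)=C\Bigl(\frac2p+\sum_{\xi=\pm1}\frac{1-\xi p^{-m-2}}{1-\xi p^{-m}}\Bigr)=\frac{2C(1+p^{-1})(1-p^{-n-1})}{1-p^{-n}}.$$
This gives the stated value of $C$.

**Step 4: the twisted factor.**

We claim that if $T\in\mathcal L(1)$ and $\widetilde F_p(T,p^{1/2})\neq0$, then $\gamma(T)=1$.

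Choose $N$ so that $T+p^N\mathcal L$ lies in the $GL_n(\mathbb Z_p)$-orbit of $T$. Averaging (1) over this coset does not change it, and leaves only the terms with $p^NM$ integral.

Let $T'=l_1l_2+\dots+l_{n-1}l_n$, where the $l_i$ are independent Haar-random linear forms over $\mathbb Z_p$. The mean of $\psi(-\operatorname{tr}T'M)$ is $p^{-m\ell(M)}$, which is the weight of $M$ in (1) at $X=p^{1/2}$. So $b(T,p^{1/2})$ is a multiple of the probability that $T'\in T+p^N\mathcal L$.

A nonsingular $T'$ is hyperbolic over $\mathbb Q_p$, so this probability is zero unless $\gamma(T)=1$. The polynomial $\beta(X)/(1-p^{-1/2}X)$ does not vanish at $p^{1/2}$. The claim now follows from (2).

Thus $H_*=H_1$ at $Y=p^{1/2}$. Cancelling the common factors of the two denominators gives
$$P_1\big|_{Y=p^{1/2}}=P_*\prod_\pm(1-p^{-5/2}uX^{\pm1})(1-p^{-n-3/2}uX^{\pm1}),$$
where $P_*$ is independent of $x,y$ by Step 1.

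Compare the coefficients of $x^2$. In the product on the right it is $p^{-1}\tau^2$. In $\Lambda$ it is $a^2\tau^2+a\tau^3=p^{-1}\tau^2(1+p^{-m-1}u)$. This gives the formula for $P_*$. ∎

## 5. Proof of the Theorem

Fix a discriminant $d\mathfrak f^2$ with $d$ fundamental and $(-1)^md>0$. A positive definite genus of this discriminant is determined by its $GL_n(\mathbb Z_p)$-orbits $\mathcal O_p\subset\mathcal L(d)$, on which $e(T)=\nu_p(\mathfrak f)$.

A family of such orbits comes from a genus exactly when its Hasse invariants satisfy the product formula [C, Chapters 6 and 9]. By Weil's product formula [W], this says that
$$\tfrac12\Bigl(1+e^{-\pi in/4}\prod_p\gamma_p(\mathcal O_p)\Bigr) \tag{9}$$
equals 1 if the family comes from a genus, and 0 otherwise.

Put $\Gamma_{\mathbb C}(s)=2(2\pi)^{-s}\Gamma(s)$ and $V_p=\operatorname{vol}GL_n(\mathbb Z_p)=\prod_{i=1}^n(1-p^{-i})$. Siegel's mass formula [Ki2, Theorem 6.8.1] states that
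$$\sum_{T\in\text{genus}/SL_n(\mathbb Z)}\frac1{\#SO(T,\mathbb Z)}=\kappa_n\,|d\mathfrak f^2|^{(n+1)/2}\prod_p\frac{2\operatorname{vol}\mathcal O_p}{V_p},$$
where
$$\kappa_n=2^{2-n}\prod_{i=1}^n\pi^{-i/2}\Gamma(i/2)=2^{1-m}\,\Gamma_{\mathbb C}(m)\prod_{i=1}^{m-1}\Gamma_{\mathbb C}(2i).$$
Here the local density has been written as $V_p/(2\operatorname{vol}\mathcal O_p)$, by the orbit–stabilizer formula. Products are taken in increasing order of $p$, which matters only for $n=2$.

The coefficients $A_j(T)$ depend only on the genus. Insert the mass formula and (9) into $R(s)$, and sum over all families of orbits and all $\mathfrak f$. For each $d$, each of the two terms of (9) gives an Euler product, with
$$X=\alpha_{1,p},\qquad Y=\alpha_{2,p},\qquad u=p^{-2w}.$$

If $d\ne1$, the second product vanishes. Indeed, take $p\mid d$ and a $p$-adic unit $c$ with $(c,d)_p=-1$. The map $T\mapsto cT$ preserves $\mathcal L(d)$, $dT$, $e(T)$ and $\widetilde F_p$, but changes the sign of $\gamma_p$. Therefore
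$$\frac{R(s)}{2^{ns}}=\frac{\kappa_n}2\sum_d\frac{c_1(|d|)\overline{c_2(|d|)}}{|d|^{s-m+1/2}}\prod_p\frac{2H_d}{V_p}+(-1)^{m/2}\,\frac{\kappa_n}2\,c_1(1)\overline{c_2(1)}\prod_p\frac{2H_*}{V_p}, \tag{10}$$
where the last term occurs only for even $m$.

Now apply Proposition 5. The products over $p$ of its factors are as follows.

| Local factor | Product over $p$ |
|---|---|
| $2C/V_p$ | $\prod_{i=1}^{m-1}\zeta(2i)$ |
| $(1-\xi_dp^{-m})^{-1}$ | $L(m,\chi_d)$ |
| $E$ | $\zeta(2w+n+1)^{-1}\prod_{i=1}^{m-1}\zeta(4w+2n+2-2i)^{-1}$ |
| $1+p^{-m-1}u$ | $\zeta(2w+m+1)/\zeta(4w+n+2)$ |
| $\prod\Delta(uX^{\pm1}Y^{\pm1})^{-1}$ | $L(2s)L(2s-n+1)\prod_{i=1}^{m-1}L(2s-2i)$ |
| $\prod\Delta_*(uX^{\pm1}Y^{\pm1})^{-1}$ | $\prod_{i=1}^{m}L(2s-2i+1)$ |

The functional equations of $\zeta(s)$ and $L(s,\chi_d)$ give
$$\Gamma_{\mathbb C}(2i)\zeta(2i)=(-1)^i\zeta(1-2i),\qquad |d|^{m-1/2}\,\Gamma_{\mathbb C}(m)L(m,\chi_d)=(-1)^{m(m-1)/2}L(1-m,\chi_d).$$
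Hence
$$\frac{\kappa_n}2\,|d|^{m-1/2}L(m,\chi_d)\prod_{i=1}^{m-1}\zeta(2i)=\lambda_nL(1-m,\chi_d).$$
Substituting into (10) proves the Theorem, with the stated $\lambda_n$ and $\mu_n$. ∎

As a check on the constants, $\lambda_2=\frac12$ agrees with the Saito–Kurokawa case recorded in [KK]. For $n=8$, the term with $D_T=1$ gives $\lambda_8\zeta(-3)+\mu_8=1/348364800$, which is $1/\#SO(E_8)$.

## 6. The analytic corollary

For completeness we deduce [KK, Theorem 4.2]. The deduction is that of [KK] and uses the same outside results. None of them was used above.

Assume $k_1\ge k_2$. Put $\zeta^*(s)=\pi^{-s/2}\Gamma(s/2)\zeta(s)$ and
$$D^*(s)=2^{-2s}\pi^{-3s}\,\frac{\Gamma(s)\Gamma(s-m+\frac12)\Gamma(s-k_2+m+\frac12)\Gamma(s-k_2+1)}{\Gamma(w+\lfloor m/2\rfloor+1)}\,\zeta^*(4w+n+2)\,D(s).$$
The exponential factor is printed as $2^{-s}\pi^{-2s}$ in [KK]. The calculation below shows, already for $n=2$, that it should be $2^{-2s}\pi^{-3s}$.

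**Corollary.** *The function $D^*(s)$ is meromorphic on $\mathbb C$ and invariant under $s\mapsto k_1+k_2-\frac{n+1}2-s$. If $k_1=k_2=k$ and $h_1=h_2=h$, then $D(s)$ has a simple pole at $s=k$ with residue*
$$d_n\,\frac{\langle h,h\rangle\,2^{2k}\pi^kL(k,f_1)}{\Gamma(k-m+\frac12)},$$
*where $d_n\ne0$ depends only on $n$.*

*Proof.* By Kalinin [Kal], the function
$$R^*(s)=(4\pi)^{-ns}\prod_{i=0}^{n-1}\frac{\Gamma(s-\frac i2)\Gamma(s-k_2+1+\frac i2)}{\Gamma(w+1+\frac i2)}\cdot\zeta^*(2w+n+1)\prod_{i=1}^m\zeta^*(4w+2n+2-2i)\cdot R(s)$$
is meromorphic and invariant under the stated reflection. By Rankin and Selberg,
$$L^*(s)=(2\pi)^{-2s}\Gamma(s)\Gamma(s-2k_2+n+1)L(s)$$
is meromorphic and invariant under $s\mapsto2k_1+2k_2-2n-1-s$.

The Theorem and the duplication formula give
$$R^*(s)=\Pi(w)\Bigl(A\,D^*(s)\prod_{i=1}^{m-1}L^*(2s-2i)+B\,\zeta^*(2w+m+1)\prod_{i=1}^mL^*(2s-2i+1)\Bigr).$$
Here $A\ne0$ and $B$ are constants, $B=0$ for odd $m$, and
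$$\Pi(w)=\prod_{j=1}^{\lfloor m/2\rfloor}\ \prod_{i=2j}^{n+1-2j}(2w+i).$$
The reflection sends $2w$ to $-2w-n-1$. It fixes $\Pi(w)$ and $\zeta^*(2w+m+1)$, and it interchanges $L^*(2s-j)$ with $L^*(2s-n+j)$. The first assertion follows.

For the second, write $\sim$ for equality up to a nonzero factor depending only on $n$. By [Kal], $R^*$ has a simple pole at $s=k$ with residue $\sim\langle I_n(h),I_n(h)\rangle$. Apart from $D(s)$, every zeta and $L$-factor in the Theorem is an absolutely convergent Euler product at $s=k$. Hence, by the duplication formula,
$$\operatorname*{Res}_{s=k}D(s)\sim\frac{2^{(2n-2)k}\pi^{nk}\,\langle I_n(h),I_n(h)\rangle}{\Gamma(k)\Gamma(k-m+\frac12)\prod_{i=1}^{m-1}\Gamma(2k-2i)L(2k-2i)}.$$
The period formula of Katsurada–Kawamura [KK2] states that
$$\langle I_n(h),I_n(h)\rangle\sim\langle h,h\rangle\,2^{(4-2n)k}\pi^{(1-n)k}\,\Gamma(k)L(k,f_1)\prod_{i=1}^{m-1}\Gamma(2k-2i)L(2k-2i).$$
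Substituting it gives the residue. ∎
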